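\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\spt}{\textup{spt}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Prime factors and perfect powers among partition numbers]{Prime factors and perfect powers among the values of $p(n)$ and $\spt(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s asked how many distinct primes divide $p(1)p(2)\cdots p(N)$, and Sun conjectured that the partition number $p(n)$ is never a perfect power. We prove that $\gg\sqrt N/\log N$ of the numbers $p(1),\dots,p(N)$ are multiplicatively independent, so that at least this many primes occur. The earlier bound, due to Schinzel and Wirsing, was of order $\log N$. We also prove that $p(n)$ is a perfect power for only $O(N^{11/12})$ integers $n\leq N$. Moreover, for almost all $n$, the distance from $p(n)$ to the nearest $s$-th power exceeds $p(n)^{1-1/s-\epsilon}$, which is best possible apart from $\epsilon$. The same results hold for Andrews' smallest parts function $\spt(n)$ and for the second rank moment.
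\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Some weighted counts of partitions collapse to very simple arithmetic functions. A well-known instance is the identity of Fokkink, Fokkink and Wang \cite{ffw},
\begin{equation}\label{ffw}
\sum_{\pi}(-1)^{\#(\pi)-1}s(\pi)=d(n),
\end{equation}
where $\pi$ runs over the partitions of $n$ into distinct parts, $\#(\pi)$ is the number of parts and $s(\pi)$ is the smallest part. Dixit and Maji \cite{dm} derived \eqref{ffw}, with many companions, from one three-parameter $q$-series identity. By differentiation they also obtained a one-parameter family of identities. Three of its specializations involve $d(n)$, and a fourth is Andrews' formula \cite{andrews}
\begin{equation}\label{andrews}
\spt(n)=np(n)-\tfrac12N_2(n).
\end{equation}

The factorization of the count in \eqref{ffw} is completely understood. It is a perfect power whenever $n$ is squarefree and composite, and the primes dividing $d(1)\cdots d(N)$ are exactly those up to $1+\log_2N$. This paper asks the same two questions about the three functions in \eqref{andrews}. We use the following notation.
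\begin{itemize}
\item $d(n)$: the number of divisors of $n$,
\item $p(n)$: the number of partitions of $n$,
\item $\spt(n)$: the total number of appearances of the smallest parts in the partitions of $n$,
\item $N_2(n)$: the sum of the squares of the ranks of the partitions of $n$,
\item $P^+(m)$: the largest prime factor of $m$,
\item $\|x\|$: the distance from $x$ to the nearest integer.
\end{itemize}
A perfect power is a number $y^s$ with integers $y,s\geq2$.

Much is known about congruences for these functions; see \cite{ono}, and \cite{rolen,wang} for recent advances. Far less is known about how their values factor. Let $F(N)$ be the number of distinct primes dividing $p(1)\cdots p(N)$. Erd\H{o}s asked whether $F(N)\to\infty$, and whether $F(N)>N$ for large $N$; see \cite{bloom}. Schinzel answered the first question using a theorem of Tijdeman, and the details are given by Erd\H{o}s and Ivi\'c \cite{ei}. Schinzel and Wirsing \cite{sw} then estimated the number of multiplicatively independent values of $p(n)$ in an interval, and obtained
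\begin{equation}\label{sw}
F(N)\gg\log N.
\end{equation}
To our knowledge the order of magnitude in \eqref{sw} has not been improved since 1987. Ono \cite{ono} proved that every prime divides some $p(n)$, and Cilleruelo and Luca \cite{cl} proved that $P^+(p(n))>\log\log n$ for almost all $n$.

On the second question, Z.-W.~Sun conjectured in 2013 that $p(n)$ is never a perfect power; see \cite{mot}. Merca, Ono and Tsai \cite{mot} conjectured further that, for each $s\geq2$, the distance from $p(n)$ to the nearest $s$-th power tends to infinity. Haag, Samanta, Swati, Swisher, Treneer and Visser \cite{haag} studied these conjectures by means of probabilistic models. We know of no earlier proof that the integers $n$ for which $p(n)$ is a square have density zero.

Here we replace $\log N$ in \eqref{sw} by $\sqrt N/\log N$, and we prove that the conclusions of both conjectures on powers hold for almost all $n$, with a power saving. We do not prove that $F(N)>N$, nor Sun's conjecture for every $n$.

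\section{Main results}\label{main}
Our theorems apply to the following class of sequences.
\begin{definition}\label{hr}
A sequence of integers $a(n)$, positive for large $n$, is of \emph{Hardy--Ramanujan type} if there are $c>0$, $\delta\in\mathbb R$, real periodic sequences $C_k(n)$ and real rational functions $\Phi_k$, with $C_1=1$ and $\Phi_1\neq0$, such that for every $K\geq1$, as $n\to\infty$,
\begin{equation}\label{hreq}
a(n)=\sum_{k=1}^{K}C_k(n)\Phi_k(\sqrt x)e^{c\sqrt x/k}+O_K\big(e^{c\sqrt x/K}\big),\qquad x=n+\delta.
\end{equation}
\end{definition}
The functions $p(n)$, $\spt(n)$ and $N_2(n)$ are of this type by Lemma \ref{examples} below. From now on $a(n)$ is a fixed sequence of Hardy--Ramanujan type, and all implied constants may depend on it.

Let $m_a(N,H)$ be the rank of the multiplicative group generated by $a(N+1),\dots,a(N+H)$. This is the largest number of multiplicatively independent values among them.
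\begin{theorem}\label{rank}
For all large $N$ and all $1\leq H\leq N$,
\begin{equation*}
m_a(N,H)\gg\frac{\sqrt H}{\log N}.
\end{equation*}
\end{theorem}
The rank is at most the number of primes dividing these values. This gives our bound in the problem of Erd\H{o}s.
\begin{corollary}\label{erdos}
Each of the products $\prod_{n\leq N}p(n)$ and $\prod_{n\leq N}\spt(n)$ has $\gg\sqrt N/\log N$ distinct prime factors.
\end{corollary}
\begin{corollary}\label{gpf}
If $N$ is large and $(\log N)^3\leq H\leq N$, then some $n\in(N,N+H]$ satisfies
\begin{equation*}
P^+(a(n))\gg\sqrt H\,\frac{\log H}{\log N}.
\end{equation*}
In particular, $P^+(p(n))\gg\sqrt n$ for some $n\in(N,2N]$.
\end{corollary}
Our second theorem shows that Sun's conjecture holds for almost all $n$.
\begin{theorem}\label{powers}
The number of $n\leq N$ for which $a(n)$ is a perfect power is $O(N^{11/12})$. In particular this holds for $p(n)$, $\spt(n)$ and $N_2(n)$.
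\end{theorem}
Every positive integer $m$ lies within $O_s(m^{1-1/s})$ of an $s$-th power. The next result says that $a(n)$ almost never comes substantially closer.
\begin{theorem}\label{repel}
Let $s\geq2$ be an integer and let $\epsilon>0$. There is $\theta>0$ such that, for all but $O_{s,\epsilon}(N^{1-\theta})$ integers $n\leq N$,
\begin{equation*}
\min_{y\in\mathbb Z}|a(n)-y^s|>a(n)^{1-1/s-\epsilon}.
\end{equation*}
\end{theorem}

Like Schinzel and Wirsing, we start from the exponential accuracy of the Hardy--Ramanujan formula. To pass the logarithmic bound, we use one multiplicative relation with exponents $0,\pm1$ that holds simultaneously at about $\sqrt H$ translates. It defines a holomorphic function that is tiny at many points. This is ruled out by a peaked polynomial of the kind Borwein, Erd\'elyi and K\'os \cite{bek} used for zeros of polynomials with restricted coefficients.

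Theorems \ref{powers} and \ref{repel} use auxiliary polynomials, as in Schneider's method in transcendence theory and in the work of Bombieri and Pila \cite{bp}. The difficulty is that $\sqrt{a(n)}$ has size $e^{c\sqrt n/2}$, is known only approximately, and must be handled with only $N$ available points. This leaves no room to lose a factor of $2$ in the count of zeros, and Lemma \ref{zeros} supplies a count with the correct leading constant.

Section \ref{prelim} collects the asymptotic formulas and three classical inequalities. Theorem \ref{rank} and its corollaries are proved in Section \ref{independence}. Section \ref{near} bounds how often a root of $a(n)$ can be very close to an integer. Section \ref{perfect} treats large exponents and completes the proofs of Theorems \ref{powers} and \ref{repel}. Some open questions are raised in Section \ref{cr}.

\section{Preliminary results}\label{prelim}
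Put $\lambda=\frac{\pi}{6}\sqrt{24n-1}$. The formula of Hardy and Ramanujan \cite{hardyram}, in Rademacher's form \cite{rademacher}, gives
\begin{equation}\label{rad}
p(n)=\frac{2\pi}{(24n-1)^{3/4}}\sum_{k\leq\sqrt n}\frac{A_k(n)}{k}I_{3/2}\Big(\frac\lambda k\Big)+O(1).
\end{equation}
Here $A_k(n)$ is real and periodic modulo $k$, $|A_k(n)|\leq k$, and $A_1(n)=1$. Bringmann's expansion of the second rank moment \cite{bringmann}, combined with \eqref{andrews} and \eqref{rad}, gives
\begin{equation}\label{bri}
\spt(n)=\frac{1}{(24n-1)^{1/4}}\sum_{k\leq\sqrt n}A_k(n)I_{1/2}\Big(\frac\lambda k\Big)+O(n^2).
\end{equation}
Ahlgren and Andersen \cite{aa} later found a convergent version of \eqref{bri}.

\begin{lemma}\label{examples}
The sequences $p(n)$, $\spt(n)$ and $N_2(n)$ are of Hardy--Ramanujan type, with $c=\pi\sqrt{2/3}$ and $\delta=-1/24$.
\end{lemma}
\begin{proof}
We have $I_{1/2}(z)=\sqrt{2/(\pi z)}\sinh z$ and $I_{3/2}(z)=\sqrt{2/(\pi z)}(\cosh z-z^{-1}\sinh z)$. Hence, for fixed $K$,
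\begin{align*}
p(n)&=\frac{\sqrt{12}}{24n-1}\sum_{k\leq K}\frac{A_k(n)}{\sqrt k}\Big(1-\frac k\lambda\Big)e^{\lambda/k}+O\big(n^{O(1)}e^{\lambda/(K+1)}\big),\\
\spt(n)&=\frac{\sqrt3}{\pi\sqrt{24n-1}}\sum_{k\leq K}A_k(n)\sqrt k\,e^{\lambda/k}+O\big(n^{O(1)}e^{\lambda/(K+1)}\big).
\end{align*}
The assertion for $N_2(n)$ follows from \eqref{andrews}, since $\spt(n)=o(np(n))$.
\end{proof}

We need two consequences of Definition \ref{hr}. Taking $K=3$ gives
\begin{equation}\label{loga}
\log a(n)=\varphi(n+\delta)+O\big(e^{-c\sqrt n/3}\big),
\end{equation}
where
\begin{equation}\label{phi}
\varphi(x)=c\sqrt x+\log\Phi_1(\sqrt x)=c\sqrt x+\gamma\log x+\sum_{l\geq0}\beta_lx^{-l/2}
\end{equation}
and the series converges for large $x$. In particular $a(n)$ is strictly increasing for large $n$. The second consequence is more accurate.

\begin{lemma}\label{approx}
There is an integer $M\geq1$ with the following property. Let $N$ be large, let $\Omega$ be the set of complex numbers within $N/2$ of $[N,2N]$, and fix a residue class modulo $M$. There is a function $g$, holomorphic near $\Omega$ and real on the real axis, such that
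\begin{equation}\label{g}
g(z)=c\sqrt z+O(\log N)\qquad(z\in\Omega),
\end{equation}
and such that, for $n\in[N,2N]$ in the given class and uniformly for $s\geq2$,
\begin{equation}\label{root}
a(n)^{1/s}=e^{g(n)/s}\big(1+O(e^{-0.996g(n)})\big).
\end{equation}
\end{lemma}
\begin{proof}
Take $K=300$, and let $M$ be a common period of $C_1,\dots,C_K$. On a fixed class the sum in \eqref{hreq} is the restriction of a holomorphic function $\Psi$. On $\Omega$ we have $\operatorname{Re}\sqrt{z+\delta}\geq\frac12\sqrt N$, so the first term dominates and
\begin{equation*}
\Psi(z)=e^{\beta_0}(z+\delta)^{\gamma}e^{c\sqrt{z+\delta}}(1+o(1)).
\end{equation*}
Put $g=\log\Psi$. Then \eqref{g} holds, and \eqref{root} follows because $1-1/300>0.996$.
\end{proof}

Finally we record three classical inequalities. By Bernstein's inequality, a polynomial $f$ of degree at most $k$ satisfies
\begin{equation}\label{bern}
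|f(z)|\leq(3+4|z|/\rho)^k\max_{[0,\rho]}|f|\qquad(z\in\mathbb C).
\end{equation}
By Jensen's formula, if $f$ is holomorphic on $|z-z_0|\leq\rho$, is nonzero at $z_0$, and has $Z$ zeros in $|z-z_0|\leq\rho'<\rho$, then
\begin{equation}\label{jensen}
Z\log(\rho/\rho')\leq\log\max_{|z-z_0|=\rho}|f(z)|-\log|f(z_0)|.
\end{equation}
By Lagrange's formula, a polynomial $E$ of degree less than $R$ and distinct points $z_1,\dots,z_R$ satisfy
\begin{equation}\label{lagr}
|E(z)|\leq R\,\max_i|E(z_i)|\cdot\max_i\prod_{j\neq i}\frac{|z-z_j|}{|z_i-z_j|}.
\end{equation}

\section{Multiplicative independence in an interval}\label{independence}
We begin with a quantitative form of an argument from \cite{bek}.
\begin{lemma}\label{moments}
Let $L\geq1$ and $k=\lfloor4\sqrt L\rfloor$. Let $\varepsilon_0,\dots,\varepsilon_L\in\{0,\pm1\}$ with $\varepsilon_0\neq0$, and put $\mu_j=\sum_i\varepsilon_ii^j$, where $0^0=1$. Then $|\mu_j|\geq28^{-k}L^j$ for some $0\leq j\leq k$.
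\end{lemma}
\begin{proof}
Put $h=\lceil2\sqrt L\rceil$, and define $f$ by
\begin{equation*}
f(L\sin^2\vartheta)=\Big(\frac{\sin h\vartheta}{h\sin\vartheta}\Big)^4.
\end{equation*}
This is a polynomial of degree $2(h-1)\leq k$, with $f(0)=1$ and $0\leq f\leq1$ on $[0,L]$. For $1\leq i\leq L$ we have $f(i)\leq L^2/(h^4i^2)\leq1/(16i^2)$. Hence $|\sum_i\varepsilon_if(i)|\geq1-\pi^2/96>1/2$.

Write $f(x)=\sum_jf_j(x/L)^j$. By \eqref{bern} and Cauchy's estimate, $|f_j|\leq7^k$. Therefore $1/2\leq(k+1)7^k\max_{j\leq k}|\mu_j|L^{-j}$, and the lemma follows since $2(k+1)\leq4^k$.
\end{proof}

\begin{proposition}\label{norelation}
There is $\rho_0\in(0,1/2000)$ with the following property. Let $N$ and $L$ be large integers with $L\leq\rho_0^2N$, and put $k=\lfloor4\sqrt L\rfloor$, $J=4k$ and $d=\lfloor L/J\rfloor$. If $\varepsilon_0,\dots,\varepsilon_L\in\{0,\pm1\}$ satisfy
\begin{equation}\label{relation}
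\sum_{i=0}^L\varepsilon_i=0\quad\text{and}\quad\prod_{i=0}^{L}a(N+\nu d+i)^{\varepsilon_i}=1\quad(1\leq\nu\leq J),
\end{equation}
then all the $\varepsilon_i$ vanish.
\end{proposition}
\begin{proof}
Suppose not, and let $i_0$ be the first index with $\varepsilon_{i_0}\neq0$. Replace $\varepsilon_i$ by $\varepsilon_{i+i_0}$, filling up with zeros, and put $x_\nu=N+\nu d+i_0+\delta\in[N/2,2N]$. By \eqref{loga} and \eqref{relation}, the function $G(x)=\sum_i\varepsilon_i\varphi(x+i)$ satisfies
\begin{equation}\label{Gsmall}
G(x_\nu)\ll Le^{-c\sqrt N/3}\qquad(1\leq\nu\leq J).
\end{equation}
Put $w=x^{-1/2}$. Since $\sum_i\varepsilon_i=0$, \eqref{phi} gives
\begin{equation*}
G(x)=\sum_i\varepsilon_i\bigg(c\,\frac{(1+iw^2)^{1/2}-1}{w}+\gamma\log(1+iw^2)+\sum_{l\geq1}\beta_lw^l(1+iw^2)^{-l/2}\bigg).
\end{equation*}
For large $L$ the right-hand side is a holomorphic function $\sum_lG_lw^l$ on $|w|\leq(2L)^{-1/2}$, and it is $O(L^{3/2})$ there. Thus
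\begin{equation*}
h(\zeta)=\sum_lh_l\zeta^l,\qquad h_l=G_l(2L)^{-l/2},
\end{equation*}
is holomorphic and bounded by $L^2$ on $|\zeta|\leq1$. We estimate its Taylor coefficients in two ways.

\emph{A large coefficient.} Put $b_0=c$ and $b_l=\beta_{2l-1}$ for $l\geq1$. Then $|b_l|\leq B_0^l$ for $l\geq1$ and some constant $B_0$. With $\mu_j$ as in Lemma \ref{moments},
\begin{equation*}
G_{2j-1}=\sum_{l=0}^jb_l\binom{1/2-l}{j-l}\mu_{j-l}\qquad(j\geq1).
\end{equation*}
Let $j\leq k$ be the least index with $|\mu_j|\geq28^{-k}L^j$. Then $j\geq1$ because $\mu_0=0$, and $|\mu_{j-l}|\leq|\mu_j|L^{-l}$ by minimality. Also
\begin{equation*}
\bigg|\binom{1/2}{j}\bigg|\geq\frac1{4j^{3/2}},\qquad\bigg|\binom{1/2-l}{j-l}\bigg|\leq\binom{j-1}{l-1}\leq j^{l-1}\quad(1\leq l\leq j).
\end{equation*}
Since $j\leq4\sqrt L$, for large $L$ we get
\begin{equation*}
|G_{2j-1}|\geq|\mu_j|\Big(\frac{c}{4j^{3/2}}-\frac{2B_0}{L}\Big)\geq\frac{|\mu_j|}{L}.
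\end{equation*}
Consequently
\begin{equation}\label{large}
|h_{2j-1}|\geq56^{-k}L^{-1/2}\geq100^{-k}.
\end{equation}

\emph{All early coefficients are small.} Put $\rho=\sqrt{L/N}\leq\rho_0$, $\tau=10^{-3}$ and $\zeta_\nu=\sqrt{2L/x_\nu}$. Then $0<\zeta_\nu\leq2\rho\leq\tau$ and $h(\zeta_\nu)=G(x_\nu)$. The mean value theorem and $d\geq L/(2J)$ give $|\zeta_\nu-\zeta_{\nu'}|\geq|\nu-\nu'|\rho^3/(8J)$. Since $(\nu-1)!(J-\nu)!\geq(J/2e)^{J-1}$, it follows that
\begin{equation*}
\prod_{\nu'\neq\nu}|\zeta_\nu-\zeta_{\nu'}|\geq(\rho^3/50)^J.
\end{equation*}
Let $E$ be the polynomial of degree less than $J$ that agrees with $h$ at the $\zeta_\nu$. We have $J\leq16\rho\sqrt N$. So if $\rho_0$ is small enough, \eqref{lagr} and \eqref{Gsmall} give
\begin{equation*}
|E(\zeta)|\ll JLe^{-c\sqrt N/3}(100/\rho^3)^J\ll L^2e^{-c\sqrt N/4}\qquad(|\zeta|\leq1).
\end{equation*}
Hence $|E|\leq e^{-c\sqrt N/5}$ on the unit disc. The maximum principle, applied to $(h-E)/\prod_\nu(\zeta-\zeta_\nu)$, shows that $|h-E|\leq2L^2(4\tau)^J$ on $|\zeta|=\tau$. By Cauchy's estimate, for $l<2k$,
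\begin{equation*}
|h_l|\leq e^{-c\sqrt N/5}+2L^2(4\tau)^{4k}\tau^{-2k}=e^{-c\sqrt N/5}+2L^2(256\tau^2)^k.
\end{equation*}
Since $k\leq4\rho_0\sqrt N$, this is less than $100^{-k}$ when $\rho_0$ is small and $L$ is large. This contradicts \eqref{large}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{rank}}]
Put $r=m_a(N,H)$. Since $r\geq1$, we may assume that $H>(\log N)^2$. Take $L=\lfloor\rho_0^2H\rfloor$, with $J$ and $d$ as in Proposition \ref{norelation}. All arguments $N+\nu d+i$ in \eqref{relation} then lie in $(N,N+H]$.

The valuation vectors of $a(N+1),\dots,a(N+H)$ span a space of dimension $r$. Hence there are $r$ primes such that an element of the group generated by these numbers is determined by its valuations at those primes. To each subset $S$ of $\{0,\dots,L\}$ attach its cardinality and the $J$ integers
\begin{equation*}
\prod_{i\in S}a(N+\nu d+i)\qquad(1\leq\nu\leq J).
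\end{equation*}
Every valuation of such a product is $O(L\sqrt N)$, and hence less than $N^2$. So there are at most $(L+2)N^{2rJ}$ possible sets of data. Two distinct subsets with the same data would give a nonzero solution of \eqref{relation}. Therefore
\begin{equation*}
2^{L+1}\leq(L+2)N^{2rJ},
\end{equation*}
and $r\gg L/(J\log N)\gg\sqrt H/\log N$.
\end{proof}

\begin{proof}[Proofs of Corollaries \textup{\ref{erdos}} and \textup{\ref{gpf}}]
For the first, apply Theorem \ref{rank} to $m_a(\lfloor N/2\rfloor,\lfloor N/2\rfloor)$. For the second, at least $r\gg\sqrt H/\log N\geq H^{1/6}$ distinct primes divide $a(N+1)\cdots a(N+H)$. By Chebyshev's estimate the largest of them is $\gg r\log r$.
\end{proof}

\section{Roots that are close to integers}\label{near}
From now on we write $\cL=\log N$. Call a pair $(\sigma,\kappa)$ with $\sigma>0$ and $0<\kappa\leq1/2$ \emph{admissible} if there are $W>1$ and $0<t<1$ such that
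\begin{equation}\label{adm}
W(1+t)<1+\sigma\quad\text{and}\quad t(W-1)>\frac{\kappa}{1-\kappa}\cdot\frac{W(1+t^2)}{2}.
\end{equation}
Every $\sigma>0$ belongs to an admissible pair: take $W=1+\sigma/2$, then $t$ small, then $\kappa$ small. The choice $W=1.42$, $t=0.4$ shows that $(0.99,\,0.168)$ is admissible, since $1.988<1.99$ and $0.168>0.167$.

\begin{proposition}\label{nearprop}
Let $(\sigma,\kappa)$ be admissible, let $g$ be as in Lemma \textup{\ref{approx}}, and put $\psi=e^{g/s}$. Uniformly for $2\leq s\leq\cL^3$, the number of integers $n\in[N,2N]$ with
\begin{equation}\label{good}
\|\psi(n)\|\leq\psi(n)^{-\sigma}
\end{equation}
is $O_{\sigma,\kappa}(N^{1-\kappa/2})$.
\end{proposition}

Fix $W$ and $t$ as in \eqref{adm}. For an integer $x_0\in[N,2N]$ put
\begin{equation*}
\psi_0(z)=\psi(x_0+z),\qquad\Lambda=\frac{c\sqrt{x_0}}{s},\qquad\alpha=\frac{\Lambda}{2x_0},
\end{equation*}
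and
\begin{equation*}
D=N\cL^{-3/5},\qquad D_1=N\cL^{-4/5},\qquad T=D/D_1=\cL^{1/5}.
\end{equation*}
Then $\sqrt N\cL^{-3}\ll\Lambda\ll\sqrt N$ and $\alpha D=o(\Lambda)$. By \eqref{g},
\begin{equation}\label{local}
\log\psi_0(z)=\Lambda+\alpha z+o(\Lambda/\cL)\qquad(|z|\leq D).
\end{equation}
All the estimates in this section are uniform in $s$ and $x_0$, as $N\to\infty$.

\subsection{A count of zeros}
\begin{lemma}\label{zeros}
Fix $\eta>0$, and let $A\geq B\geq1$ be integers with $A\asymp\Lambda/\cL$. Let $P,Q,E$ be real polynomials with
\begin{equation*}
\deg P<A,\qquad\deg Q<B,\qquad\max_{[0,D_1]}|Q|=1,\qquad\max_{|z|\leq D}|E|\leq e^{(1-\eta)\Lambda}.
\end{equation*}
Then $Q\psi_0-P-E$ has at most $A+B+o(A)$ distinct zeros in $[0,D_1]$.
\end{lemma}
\begin{proof}
Put $U=Q\psi_0-E$ and $V(z)=\alpha^{-A}e^{-\Lambda-\alpha z}U^{(A)}(z)$. By Rolle's theorem it suffices to show that $V$ has at most $B+o(A)$ zeros in $[0,D_1]$.

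By \eqref{bern} and \eqref{local},
\begin{equation*}
|U(z)|\leq(5T)^Be^{o(A)}|e^{\Lambda+\alpha z}|\qquad(|z|\leq D).
\end{equation*}
Apply Cauchy's estimate on circles of radius $A/\alpha\asymp N/\cL$. For $|z|\leq D/2$ and $0\leq j\leq A$ this gives
\begin{equation}\label{cauchy}
\frac{|U^{(j)}(z)|}{j!}\leq\Big(\frac\alpha A\Big)^j(5T)^Be^{A+o(A)}|e^{\Lambda+\alpha z}|.
\end{equation}
Taking $j=A$ and using Stirling's formula, we obtain
\begin{equation}\label{Vupper}
|V(z)|\leq(5T)^Be^{o(A)}\qquad(|z|\leq D/2).
\end{equation}

For a lower bound, choose $x_1\in[0,D_1]$ with $|Q(x_1)|=1$, and put $x_2=x_1-D_1$. Then $|U(x_1)|\geq e^{\Lambda+\alpha x_1-o(A)}$ by \eqref{local}. Taylor's formula gives
\begin{equation*}
U(x_1)=\sum_{j<A}\frac{U^{(j)}(x_2)}{j!}D_1^j+\int_{x_2}^{x_1}\frac{(x_1-y)^{A-1}}{(A-1)!}U^{(A)}(y)\,dy.
\end{equation*}
Since $\alpha D_1\asymp AT$, \eqref{cauchy} bounds the sum in absolute value by
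\begin{equation*}
\exp\big(\Lambda+\alpha x_1-\alpha D_1+O(A\log T)\big)\leq e^{\Lambda+\alpha x_1-A}.
\end{equation*}
The absolute value of the integral is at most
\begin{equation*}
e^{\Lambda+\alpha x_1}\max_{[x_2,x_1]}|V|\int_0^\infty\frac{\alpha^Ay^{A-1}e^{-\alpha y}}{(A-1)!}\,dy=e^{\Lambda+\alpha x_1}\max_{[x_2,x_1]}|V|.
\end{equation*}
Hence $|V(x^*)|\geq e^{-o(A)}$ for some $x^*\in[-D_1,D_1]$.

Now apply \eqref{jensen} with centre $x^*$ and radii $2D_1$ and $D/4$. By \eqref{Vupper}, the number $Z$ of zeros of $V$ in $[0,D_1]$ satisfies $Z\log(T/8)\leq B\log(5T)+o(A)$. Since $T\to\infty$, this gives $Z\leq B+o(A)$.
\end{proof}

\subsection{The auxiliary polynomials}
Fix $0<\kappa'\leq\kappa$ and put
\begin{equation}\label{param}
\begin{gathered}
L=N^{(1+\kappa')/2},\qquad v=\log(D/L),\\
A=\lfloor W\Lambda/v\rfloor,\qquad B=\lfloor tA\rfloor,\qquad u=\log(L/A).
\end{gathered}
\end{equation}
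Thus $v\sim\frac12(1-\kappa')\cL$, $u\sim\frac12\kappa'\cL$ and $A\asymp\Lambda/\cL$.

\begin{lemma}\label{aux}
For large $N$ there are real polynomials $P$ and $Q\neq0$, with $\deg P<A$ and $\deg Q<B$, such that $P(n)=Q(n)y$ whenever $n\in[0,L]$ and $y$ are integers with $|\psi_0(n)-y|\leq\psi_0(n)^{-\sigma}$.
\end{lemma}
\begin{proof}
By the second inequality in \eqref{adm}, there is a constant $\eta>0$ such that
\begin{equation}\label{margin}
B\big(Av-(1+\eta)\Lambda\big)\geq\tfrac12u(A^2+B^2)+\eta A\Lambda
\end{equation}
for large $N$. Put $X=\exp\big((A+B)v-(1+\eta)\Lambda\big)$. Since $B\leq A$, \eqref{margin} implies $\log X\geq B(u+v)+\eta\Lambda$. Hence $X\geq D^b/b!$ for all $b<B$.

Consider the polynomials
\begin{equation*}
Q(z)=\sum_{b<B}q_b\binom zb=\sum_{b<B}Q_b\Big(\frac zD\Big)^b
\end{equation*}
with all $q_b\in\mathbb Z$ and all $|Q_b|\leq X$. Choose $q_{B-1},q_{B-2},\dots$ in turn. There are at least $Xb!/D^b$ choices for $q_b$, so the logarithm of the number of these polynomials is at least
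\begin{equation}\label{pigeons}
B\log X-\tfrac12(u+v)B^2+O(A^2).
\end{equation}

Write $Q\psi_0=\sum_jc_j(z/D)^j$. By \eqref{local} and Cauchy's estimate,
\begin{equation}\label{cj}
|c_j|\leq BXe^{\Lambda+o(\Lambda)}\leq e^{(A+B)v-\eta\Lambda/2}\qquad(j\geq0).
\end{equation}
Working again from the top coefficient down, choose an integer combination $P=\sum_jP_j(z/D)^j$ of the polynomials $\binom zj$, $j<A$, such that $|P_j-c_j|\leq D^j/j!$ for $j<A$. Put $\xi_j=(c_j-P_j)e^{-jv}$, where $P_j=0$ for $j\geq A$. Then
\begin{equation*}
|\xi_j|\leq L^j/j!\quad(j<A),\qquad|\xi_j|\leq e^{(A+B-j)v}\quad(A\leq j<A+B).
\end{equation*}
Cover this box by cubes of side $1/(8A)$. The logarithm of the number of cubes needed is at most $\frac12uA^2+\frac12vB^2+O(A^2)$. By \eqref{margin}, and because $A=o(\Lambda)$, this is smaller than \eqref{pigeons}.

So two distinct polynomials $Q$ give points in the same cube. Subtracting, we obtain integer-valued polynomials $P$ and $Q\neq0$ with $|Q_b|\leq2X$ and $|\xi_j|\leq1/(8A)$ for $j<A+B$. For these, \eqref{cj} holds with an extra factor $2$. For $|z|\leq L$ it follows that
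\begin{equation*}
|Q(z)\psi_0(z)-P(z)|\leq\tfrac14+4e^{-\eta\Lambda/2}<\tfrac13,\qquad|Q(z)|\leq4X\leq4e^{(W(1+t)-1)\Lambda}.
\end{equation*}
If $n$ and $y$ are as in the statement, then $|\psi_0(n)-y|\leq e^{-\sigma\Lambda+o(\Lambda)}$. The first inequality in \eqref{adm} now shows that the integer $Q(n)y-P(n)$ has absolute value less than $1$, so it is zero.
\end{proof}

\subsection{Proof of Proposition \ref{nearprop}}
Call an integer $n\in[N,2N]$ \emph{good} if it satisfies \eqref{good}. Good integers might cluster, which would spoil the interpolation below. We therefore argue by induction on the length of the interval.

By \eqref{adm} we can fix a large integer $I$ and a number $\eta>0$ with
\begin{equation}\label{I}
W(1+t+1/I)(1+25/I)-\sigma<1-\eta.
\end{equation}
For $0\leq i\leq I$ put $L_i=N^{(1+i\kappa/I)/2}$, and let $M_i$ be the largest number of good integers in a closed interval of length $L_i$. Clearly $M_0\leq\sqrt N+1$. We shall show that $M_i\leq IM_{i-1}+O(\sqrt N)$. This gives $M_I\ll\sqrt N$, and the proposition follows on covering $[N,2N]$ by intervals of length $L_I$.

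Let $x_0$ be good, and suppose that $[x_0,x_0+L_i]$ contains $Z$ good integers. Use the notation \eqref{param} with $L=L_i$, and put
\begin{equation*}
R=A+B+\lceil A/I\rceil\ll\sqrt N.
\end{equation*}
Suppose, for a contradiction, that $Z\geq IM_{i-1}$ and $Z\geq R$. Taking every $\lfloor Z/R\rfloor$-th of these good integers, we select $R$ of them, say $x_0+n_1,\dots,x_0+n_R$. An interval of length $L_{i-1}$ contains at most $2R/I+1$ of the selected points. Distinct integers differ by at least $1$, and $L_{i-1}\geq LN^{-1/I}$. Hence, for every $j$,
\begin{equation}\label{spaced}
\prod_{j'\neq j}|n_j-n_{j'}|\geq L_{i-1}^{R-3-4R/I}\geq L^RN^{-5R/I-3}.
\end{equation}

Take $P$ and $Q$ from Lemma \ref{aux}, and scale both so that $\max_{[0,D_1]}|Q|=1$. Then
\begin{equation*}
|Q(n_j)\psi_0(n_j)-P(n_j)|=|Q(n_j)|\,\|\psi_0(n_j)\|\leq e^{-\sigma\Lambda+o(\Lambda)}.
\end{equation*}
Let $E$ be the polynomial of degree less than $R$ that agrees with $Q\psi_0-P$ at the $n_j$. By \eqref{lagr} and \eqref{spaced}, for $|z|\leq D$,
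\begin{equation*}
\log|E(z)|\leq-\sigma\Lambda+Rv+5R\cL/I+o(\Lambda).
\end{equation*}
We have $\cL\leq5v$ and $Rv\leq W(1+t+1/I)\Lambda+o(\Lambda)$. So \eqref{I} gives $|E(z)|\leq e^{(1-\eta)\Lambda}$ for large $N$. But $Q\psi_0-P-E$ has $R\geq A+B+A/I$ distinct zeros in $[0,D_1]$, contrary to Lemma \ref{zeros}. \qed

\section{Perfect powers}\label{perfect}
\subsection{Large exponents}
The exponent $s$ in $a(n)=y^s$ may be as large as a constant times $\sqrt N$, so we need a much stronger bound for each large $s$. Here \eqref{root} has accuracy to spare, and we can use polynomials of higher degree in $y$.

\begin{proposition}\label{bigs}
The number of $n\in[N,2N]$ such that $a(n)$ is an $s$-th power for some $s>\cL^3$ is $O(N^{3/4}\cL)$.
\end{proposition}
\begin{proof}
Let $a(n)=y^s$, and now put $\Lambda=c\sqrt N/s$. For large $N$ we have $2\leq y\leq e^{2\Lambda}$, and so $s\ll\sqrt N$. If $\Lambda\leq\cL/8$, then $y\leq N^{1/4}$. There are $O(N^{3/4})$ such pairs $(y,s)$, and each determines at most one $n$, because $a$ is increasing.

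So fix $s>\cL^3$ with $\Lambda>\cL/8$, a class modulo $M$, and an integer $x_0\in[N,2N]$. Put $L=N^{3/4}$ and $\psi_0(z)=e^{g(x_0+z)/s}$. Call an integer $n\in[0,L]$ good if $x_0+n$ lies in $[N,2N]$ and in the given class, and $a(x_0+n)$ is an $s$-th power. We claim that there are $O(\Lambda)$ good integers. Summing over the $O(N^{1/4})$ intervals, the classes and $s$ will then prove the proposition.

\emph{An auxiliary function.} Put $A=\lceil800\Lambda/\cL\rceil$, so that $A\geq100$ and $A\cL\ll\Lambda\ll\sqrt N\cL^{-3}$. On $|z|\leq N/2$ we have $|\psi_0|\leq e^{2\Lambda}$. Hence the $40A$ functions $z^i\psi_0(z)^b$, with $0\leq i<A$ and $0\leq b<40$, are bounded there by $N^{1.1A}$.

Form their combinations with integer coefficients in $[0,N^{2A}]$, and expand each in powers of $2z/N$. There are more than $N^{80A^2}$ combinations, and every Taylor coefficient is at most $40AN^{3.1A}$ in absolute value. The vectors formed by the first $20A$ coefficients therefore lie in at most $(6400A^2N^{3.1A}+1)^{20A}<N^{80A^2}$ cubes of side $1/(80A)$.

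Subtracting two combinations in the same cube gives a nonzero polynomial $\mathcal P(z,y)=\sum_{b<40}P_b(z)y^b$, with integer coefficients of size at most $N^{2A}$. The function $f(z)=\mathcal P(z,\psi_0(z))$ satisfies
\begin{equation*}
|f(z)|\leq\tfrac14+80AN^{3.1A}(2N^{-1/4})^{20A}<\tfrac13\qquad(|z|\leq L),
\end{equation*}
and $|f|\leq e^{O(\Lambda)}$ on $|z|\leq N/2$. If $n$ is good and $a(x_0+n)=y^s$, then \eqref{root} gives
\begin{equation*}
|\mathcal P(n,y)-f(n)|\leq e^{O(\Lambda)-c\sqrt N/2}\leq e^{-c\sqrt N/3}.
\end{equation*}
So the integer $\mathcal P(n,y)$ is zero, and
\begin{equation}\label{fsmall}
|f(n)|\leq e^{-c\sqrt N/3}\quad\text{for every good }n.
\end{equation}

\emph{A point where $f$ is not small.} For each $b$ with $P_b\neq0$ put $h_b=\max_{[0,N/8]}|P_b|$. Then $h_b\geq1$, since $P_b$ takes a nonzero integer value in this interval. There we have $\log\psi_0(x)=\ell(x)+o(1)$, where $\ell(x)=\Lambda\sqrt{(x_0+x)/N}$ and $\ell'(x)\asymp\Lambda/N$.

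For two such indices $b\neq b'$, the functions $\log h_b+b\ell(x)$ and $\log h_{b'}+b'\ell(x)$ differ by at most $\theta\Lambda$ only on an interval of length $O(\theta N)$. Take $\theta>0$ to be a small constant. Then there is a subinterval of $[0,N/8]$, of length $\gg N$, on which one of these functions, say the one with index $b$, exceeds all the others by $\theta\Lambda$. By \eqref{bern}, this subinterval contains a point $x^*$ with $|P_b(x^*)|\geq h_be^{-O(A)}$. Since $A=o(\Lambda)$, the term $P_b\psi_0^b$ dominates $f$ at $x^*$. Hence
\begin{equation*}
|f(x^*)|\geq e^{-O(A)}\geq e^{-\Lambda}.
\end{equation*}

\emph{Conclusion.} Suppose that there are $R=\lceil C\Lambda\rceil$ good integers, where $C$ is a constant. Let $E$ be the polynomial of degree less than $R$ that agrees with $f$ at them. By \eqref{lagr} and \eqref{fsmall}, for large $N$,
\begin{equation*}
|E(z)|\leq RN^Re^{-c\sqrt N/3}\leq e^{-c\sqrt N/4}\qquad(|z|\leq N/2).
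\end{equation*}
Apply \eqref{jensen} to $f-E$ with centre $x^*$ and radii $N/8$ and $3N/8$. It gives $R\log3\ll\Lambda$, with an implied constant independent of $C$. This is false when $C$ is large, and the claim follows.
\end{proof}

\subsection{Completion of the proofs}
It suffices in both theorems to count $n\in[N,2N]$ in a fixed class modulo $M$, and then to sum over classes and dyadic intervals. For $2\leq s\leq\cL^3$ and $\psi=e^{g/s}$, \eqref{root} gives
\begin{equation}\label{rootsmall}
|a(n)^{1/s}-\psi(n)|\ll\psi(n)^{1-0.996s}\leq\psi(n)^{-0.992},
\end{equation}
and $\psi(n)\to\infty$ uniformly.

\begin{proof}[Proof of Theorem \textup{\ref{powers}}]
If $a(n)$ is an $s$-th power with $2\leq s\leq\cL^3$, then \eqref{rootsmall} shows that \eqref{good} holds with $\sigma=0.99$. Apply Proposition \ref{nearprop} with $\kappa=0.168$ to each such $s$, and Proposition \ref{bigs} to the remaining exponents. The total is
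\begin{equation*}
\ll N^{0.916}\cL^3+N^{3/4}\cL\ll N^{11/12}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{repel}}]
Suppose that $|a(n)-y^s|\leq a(n)^{1-1/s-\epsilon}$. We may take $y\geq0$. Then
\begin{equation*}
|a(n)^{1/s}-y|\leq\frac{|a(n)-y^s|}{a(n)^{1-1/s}}\leq a(n)^{-\epsilon}\ll\psi(n)^{-2\epsilon}.
\end{equation*}
Together with \eqref{rootsmall}, this gives \eqref{good} with $\sigma=\min(\epsilon,1/2)$ for large $N$. Choose $\kappa$ so that $(\sigma,\kappa)$ is admissible. Proposition \ref{nearprop} proves the theorem with $\theta=\kappa/2$.
\end{proof}

\section{Concluding remarks}\label{cr}
The proof of Theorem \ref{rank} uses only the approximation \eqref{loga} and the fact that the valuations of $a(n)$ are polynomially bounded. These data alone cannot give more than $\sqrt N/\log N$. Indeed, a greedy expansion approximates every number in $[1,e^{2c\sqrt N}]$, with relative error $O(N^{-k})$, by a product
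\begin{equation*}
2^{e_0}\prod_{j=1}^k(1+N^{-j})^{e_j},\qquad0\leq e_j\ll N.
\end{equation*}
For $k\asymp\sqrt N/\log N$ these rational numbers have polynomially bounded valuations and lie in a group of rank at most $k+1$. Further progress towards $F(N)>N$ therefore needs additional arithmetic information about $p(n)$.

Corollary \ref{gpf} finds a large prime factor in every interval of a given length. It would be interesting to prove that $P^+(p(n))>n^{\theta}$ for almost all $n$, for some $\theta>0$. Our argument needs many translates of one relation, and these are not available inside an arbitrary set of positive density.

Finally, Dixit and Maji \cite{dm} also study the number $\textup{lpt}(n)$ of appearances of largest parts, and the sum in \eqref{ffw} taken without signs. We have not verified Definition \ref{hr} for these two functions, and we do not expect them to satisfy it. Sections \ref{near} and \ref{perfect} use only Lemma \ref{approx} and the monotonicity of $a(n)$, however. A proof of that lemma for them would extend Theorems \ref{powers} and \ref{repel} to these weighted counts as well.

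\begin{thebibliography}{99}
\bibitem{aa} S.~Ahlgren and N.~Andersen, \emph{Algebraic and transcendental formulas for the smallest parts function}, Adv. Math. \textbf{289} (2016), 411--437.

\bibitem{andrews} G.~E.~Andrews, \emph{The number of smallest parts in the partitions of $n$}, J. Reine Angew. Math. \textbf{624} (2008), 133--142.

\bibitem{bloom} T.~F.~Bloom, \emph{Erd\H{o}s Problem 1106}, \url{https://www.erdosproblems.com/1106}.

\bibitem{bp} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{bek} P.~Borwein, T.~Erd\'elyi and G.~K\'os, \emph{Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc. (3) \textbf{79} (1999), 22--46.

\bibitem{bringmann} K.~Bringmann, \emph{On the explicit construction of higher deformations of partition statistics}, Duke Math. J. \textbf{144} (2008), 195--233.

\bibitem{cl} J.~Cilleruelo and F.~Luca, \emph{On the largest prime factor of the partition function of $n$}, Acta Arith. \textbf{156} (2012), 29--38.

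\bibitem{dm} A.~Dixit and B.~Maji, \emph{Partition implications of a three-parameter $q$-series identity}, Ramanujan J. \textbf{52} (2020), 323--358.

\bibitem{ei} P.~Erd\H{o}s and A.~Ivi\'c, \emph{The distribution of values of a certain class of arithmetic functions at consecutive integers}, Number Theory (Budapest, 1987), Colloq. Math. Soc. J\'anos Bolyai \textbf{51}, North-Holland, 1990, 45--91.

\bibitem{ffw} R.~Fokkink, W.~Fokkink and Z.~B.~Wang, \emph{A relation between partitions and the number of divisors}, Amer. Math. Monthly \textbf{102} (1995), 345--347.

\bibitem{haag} S.~Haag, P.~Samanta, Swati, H.~Swisher, S.~Treneer and R.~Visser, \emph{Repellent properties of perfect powers on partition functions: a heuristic approach}, arXiv:2601.18138.

\bibitem{hardyram} G.~H.~Hardy and S.~Ramanujan, \emph{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. (2) \textbf{17} (1918), 75--115.

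\bibitem{mot} M.~Merca, K.~Ono and W.-L.~Tsai, \emph{Do perfect powers repel partition numbers?}, preprint, 2025.

\bibitem{ono} K.~Ono, \emph{Distribution of the partition function modulo $m$}, Ann. of Math. (2) \textbf{151} (2000), 293--307.

\bibitem{rademacher} H.~Rademacher, \emph{On the partition function $p(n)$}, Proc. London Math. Soc. (2) \textbf{43} (1937), 241--254.

\bibitem{rolen} L.~Rolen, \emph{Ramanujan-type congruences for the smallest parts function}, arXiv:2611.04178.

\bibitem{sw} A.~Schinzel and E.~Wirsing, \emph{Multiplicative properties of the partition function}, Proc. Indian Acad. Sci. Math. Sci. \textbf{97} (1987), 297--303.

\bibitem{wang} L.~Wang, \emph{New lower bounds for even and odd values of the partition function}, arXiv:2611.10899.
\end{thebibliography}
\end{document}
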